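\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\dd}{\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Overreaction and the optimal speed of social learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast a society can learn in the sequential herding model with symmetric, unbounded signals, and we show that overreaction to private information is enough to learn that fast. Let $Q$ be the power curve of one signal. Asymptotically, monotone strategies need at least $\int_m^1 \dd u/(uQ(u))$ agents to bring the probability of a mistake down to $m$. For Gaussian and power-tailed signals the same is true of all strategies. A time-invariant bias, under which agents confuse $p$-values with likelihood ratios, comes within any factor larger than one of this bound. With Gaussian signals, the optimal probability of a mistake by agent $n$ is of order $n^{-1}e^{-\sigma\sqrt{2\log n}}$. With power tails of order $\alpha$ it is of order $n^{-1-1/\alpha}$, and a constant degree of overreaction $\theta$ attains this order exactly when $\theta\ge\alpha$. In both cases Bayesian agents err more often, by a factor of order at least $n$.
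\end{abstract}

\section*{Introduction}

People who act in sequence learn from the choices made before them, and none of them takes into account what her own choice will teach those who follow. This learning externality is the source of herds \citep{banerjee,bhw}. If private signals can be arbitrarily strong, a wrong herd is eventually overturned \citep{ss}, but the wait can be very long. With Gaussian signals, the probability that agent $n$ makes a mistake falls more slowly than any power of $n$ \citep{hmt}. How much of this delay is due to the externality, and how much to the fact that a binary action carries little information? To answer, one needs to know the fastest rate at which mistakes can vanish when strategies are chosen freely. \citet{prss} found the rate $1/n$ for binary signals. For unbounded signals the problem has, to our knowledge, remained open: the available results only say when the expected number of mistakes can be made finite. In this paper we find the optimal rate, together with a simple behavior that delivers it.

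Our starting point is an idea of \citet{bd}. In a static market with learning from prices, they observe that traders who overreact put more weight on their private signals, which makes the public signal more informative. A moderate bias then raises welfare if the learning externality is the dominant one, and a large bias lowers it. We bring this mechanism to the herding model. There an agent who overreacts goes against the crowd more often. This produces mistakes when the crowd is right, and shortens the herd when the crowd is wrong. We show that balancing these two losses is all that a planner can do.

The answer depends on the signals only through their power curve. Let $Q(u)$ be the largest probability with which an agent can dissent from a wrong herd, given that she dissents from a correct one with probability $u$. The optimal probability of a mistake follows the differential equation
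\[
\dot m=-m\,Q(m).
\]
We prove that no monotone strategy profile moves along this path at a speed greater than one. Monotonicity can be dropped whenever $\int_0^1\dd u/Q(u)<\infty$, which covers Gaussian and power-tailed signals. We then prove that, for each $s<1$, an explicit form of overreaction moves along the path at speed exactly $s$. Neither result requires the tails of the signals to be regular. Table~\ref{table} shows what this means in the two leading families.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
Signals & Bayesian agents & Constant overreaction $\theta$ & Optimal path\\
\midrule
Power tails & $\asymp n^{-1/\alpha}$ & $\asymp n^{-(1+\min\{\theta,\alpha\})/\alpha}$ & $\asymp n^{-1-1/\alpha}$\\[2pt]
Gaussian & $\gtrsim e^{-\sigma\sqrt{2\log n}}$ & $\gtrsim e^{-(1+\theta)\sigma\sqrt{2\log n}}$ & $\sim n^{-1}e^{-\sigma\sqrt{2\log n}-\sigma^2/2}$\\
\bottomrule
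\end{tabular}
\caption{The probability that agent $n$ makes a mistake. The parameters $\alpha$ and $\sigma$ are defined in Section~\ref{sec:constant}.}
\label{table}
\end{table}

The paper builds on three lines of work. The first concerns the speed of Bayesian learning. \citet{hmt} describe the growth of the public belief through a differential equation along the history without dissent. \citet{rv19} characterize the signals for which the expected number of mistakes is finite, a property they call efficient learning. We borrow from these papers the focus on histories without dissent, and we claim no novelty for the Bayesian column of Table~\ref{table}.

The second concerns planners. \citet{sst} show that a planner who discounts the future encourages contrarian behavior. \citet{prss} let agents ignore their predecessors with a small probability, and find the best such probabilities for binary signals; \citet{cht} give a deterministic protocol. Closest to our question is an early draft by \citet{rv17}, discussed in \citet{brandl}, in which a planner achieves efficient learning for signals under which Bayesians do not. \citet{bhj} study the limits of disclosure and transfers as tools for the same goal. Efficiency only asks whether the probabilities of mistakes are summable. We determine their optimal rate of decay, with its constant. Our lower bound uses a change of measure in the tradition of \citet{lr}.

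The third concerns useful biases. \citet{bw} show that overconfident individuals benefit a group by breaking cascades. \citet{abmpt} study agents who underestimate the quality of other people's signals. For signals with power tails, they find that learning is efficient if this condescension is mild, and inefficient if it is too strong. Our agents understand their predecessors correctly and distort only their own signal. We show that this bias reaches the planner's rate, and that a suitable version of it does so for Gaussian signals as well.

Section~\ref{sec:model} presents the model and Section~\ref{sec:char} characterizes the equilibrium. Section~\ref{sec:effect} contains the main results and Section~\ref{sec:conclusion} concludes. Proofs are collected in the Appendix.

\section{The model}
\label{sec:model}

We use the model of \citet{ss}, with two states and two actions.

\paragraph{Agents and signals}
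The state $V$ is $0$ or $1$ with equal probability. We write $\PP_v$ and $\EE_v$ for probability and expectation given $V=v$. Agent $n=1,2,\dots$ observes the history $H_n=(a_1,\dots,a_{n-1})$ and a private signal, and chooses $a_n\in\{0,1\}$. She earns $1$ if $a_n=V$ and $0$ otherwise.

Signals are i.i.d.\ given the state, and their laws in the two states are mutually absolutely continuous. We identify a signal with its log-likelihood ratio $X_n$ in favor of state $1$. We assume that $X_n$ has no atoms and has a finite mean. We also assume symmetry: the law of $X_n$ under $\PP_1$ is the law of $-X_n$ under $\PP_0$. Except in Section~\ref{sec:bounded}, $X_n$ is unbounded. Let
\[
F(x)=\PP_0(X_n>x),\qquad G(x)=\PP_1(X_n>x).
\]
Then $F(x)\le e^{-x}G(x)$ and $F(0)<G(0)=1-F(0)$.

Consider the tests based on one signal that reject state $0$ with probability at most $u$ when it is true. The \emph{power curve} $Q(u)$ is the largest probability with which such a test rejects state $0$ when it is false. By the Neyman--Pearson lemma, $Q(F(x))=G(x)$. The function $Q$ is continuous, nondecreasing and concave on $[0,1]$, with $Q(0)=0$ and $Q(u)\ge u$. Since signals are unbounded, $Q(u)/u\to\infty$ as $u\to0$.

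\paragraph{Overreaction}
The \emph{public guess} is the state that is more likely given $H_n$, with ties broken in favor of $0$. The \emph{public doubt} $d_n\le1/2$ is the probability, given $H_n$, that the guess is wrong. Let $y_n=\log((1-d_n)/d_n)$. An agent \emph{conforms} if she chooses the public guess and \emph{dissents} otherwise. Her evidence against the guess is $X_n$ if the guess is $0$, and $-X_n$ if it is $1$.

A Bayesian dissents when this evidence exceeds $y_n$. An \emph{overreaction rule} is a nondecreasing function $c$ with $0\le c(y)\le y$. Under such a rule, agent $n$ dissents when her evidence exceeds $c(y_n)$. We consider two examples.

Under the \emph{diagnostic rule} with parameter $\theta\ge0$, the agent multiplies the public odds of state $1$ by $e^{(1+\theta)X_n}$, so that $c(y)=y/(1+\theta)$. This is the updating rule of \citet{bgs}, with the public belief as the reference.\footnote{In \citet{bd} the reference is the prior, so both public and private information are inflated. With two actions and a uniform prior, that version would leave every choice unchanged.}

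Under the \emph{$p$-value rule} with parameter $s\in(0,1)$, the agent perceives evidence $x\ge0$ as
\begin{equation}
g_s(x)=\max\left\{x,\ \frac1s\log\frac{F(0)}{F(x)}\right\},
\label{pvalue}
\end{equation}
and dissents when $g_s(x)>y_n$. Here $F(x)$ is the $p$-value of her signal under the hypothesis that the guess is right. For $s$ close to one, she treats the reciprocal of the $p$-value roughly as a likelihood ratio, a familiar way of overstating evidence \citep{sbb}.

We say that a rule has \emph{index} $s$ if $e^{sy}F(c(y))$ converges to a positive, finite limit as $y\to\infty$. A lower index means stronger overreaction. The $p$-value rule satisfies $F(c(y))=\max\{F(y),F(0)e^{-sy}\}$. Since $F(y)\le e^{-y}$, it has index $s$.

\paragraph{Equilibrium}
All agents use the same rule, and they understand how earlier actions were generated. The public belief is therefore the true posterior given $H_n$, and only the private signal is distorted. This determines behavior uniquely, by induction on $n$.

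To define the planner's benchmark we also consider arbitrary \emph{profiles}, in which each action is any measurable function of the history, the agent's signal and a private randomization. A profile is \emph{monotone} if $\PP_1(a_n=1\mid H_n)\ge\PP_0(a_n=1\mid H_n)$ for every $n$ and every history of positive probability. Every profile of cutoff strategies is monotone.

\paragraph{The welfare measure}
The loss of agent $n$ relative to complete information is $m_n=\PP(a_n\ne V)$, computed under the true distribution. To compare rates of decay across signal distributions, define
\begin{equation}
T(m)=\int_m^1\frac{\dd u}{u\,Q(u)},\qquad m\in(0,1].
\label{T}
\end{equation}
This function decreases from $\infty$ to $0$. Its inverse $m^*$ solves
\begin{equation}
\frac{\dd}{\dd t}\log m^*(t)=-Q(m^*(t)),\qquad m^*(0)=1.
\label{ode}
\end{equation}
The \emph{speed} of a profile is $\liminf_n T(m_n)/n$. Equivalently, it is the supremum of the numbers $\lambda\ge0$ such that $m_n\le m^*(\lambda n)$ for all large $n$.

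We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ is bounded between two positive constants.

\section{Equilibrium characterization}
\label{sec:char}

Under an overreaction rule, the history matters only through the public guess and the public doubt. For $d\in(0,1/2]$ and $y=\log((1-d)/d)$, let
\[
u(d)=F(c(y)),\qquad q(d)=Q(u(d)),\qquad w(d)=(1-d)u(d)+d\,q(d).
\]
These are the probability of dissent when the guess is right, the probability of dissent when it is wrong, and the overall probability of dissent. We omit the argument when it is clear.

\begin{prop}
\label{prop:law}
Under an overreaction rule, $u$ and $q$ are nondecreasing in $d$, and $0<u<w<q\le1-F(0)$. The public doubt starts at $d_1=1/2$ and, given $d_n=d$,
\[
d_{n+1}=
\begin{cases}
d(1-q)/(1-w) & \text{if agent $n$ conforms,}\\
\min\{dq/w,\ (1-d)u/w\} & \text{if agent $n$ dissents.}
\end{cases}
\]
The sequence $\EE d_n$ is nonincreasing, and
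\begin{equation}
m_n=\EE\big[(1-d_n)\,u(d_n)\big]+\EE\big[d_n\,(1-q(d_n))\big].
\label{decomposition}
\end{equation}
\end{prop}

The first term in \eqref{decomposition} is the loss from leaving a correct herd, and the second is the loss from staying in a wrong one. They play the roles that dispersion and aggregate error play in the market of \citet{bd}. A Bayesian minimizes their sum for a given $d_n$, and ignores that a larger $q$ makes the doubt fall faster.

\subsection{Properties of the public doubt}

The doubt falls slowly while agents conform, and can jump up after a dissent. Its fractional moments decline at a rate that is easy to control. For $r\in(0,1)$ define
\[
\psi_r(t)=r+(1-r)t-t^{1-r}.
\]
This function decreases strictly from $\psi_r(0)=r$ to $\psi_r(1)=0$.

\begin{lemma}
\label{lem:moment}
Fix an overreaction rule and $r\in(0,1)$. Given $d_n=d$:
\begin{enumerate}
\item $\EE[d_{n+1}^r\mid H_n]\le d^r\big(1-q\,\psi_r(w/q)\big)$;
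\item $\EE[d_{n+1}^r\mathbf 1\{\text{agent $n$ dissents}\}\mid H_n]\le d^r\,q\,(w/q)^{1-r}$;
\item $w/q\le t_0$ for a constant $t_0<1$. If $u(d)\to0$ as $d\to0$, then also $w/q\to0$.
\end{enumerate}
\end{lemma}

When the doubt is small, the $r$-th moment thus shrinks at a rate close to $rq$, as it would if nobody ever dissented. The jumps account for a vanishing share of this rate.

\section{The effect of overreaction}
\label{sec:effect}

We first bound what any profile can achieve, and then compare overreacting agents with this bound.

\subsection{The planner's benchmark}

If mistakes are rare, agents can seldom dissent from a correct herd. They can then seldom dissent from a wrong one, so wrong herds last. The following lemma makes this trade-off precise.

\begin{lemma}
\label{lem:tradeoff}
Consider a profile with $m_n\to0$ that is monotone or satisfies $\sum_n m_n<\infty$. For every $\eta>0$ there is a constant $C$ such that, for all $n$,
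\[
\log\frac1{m_n}\le C+(1+\eta)\sum_{j=1}^nQ(m_j).
\]
\end{lemma}

Replacing the inequality with an equality and the sum with an integral leads to \eqref{ode}.

\begin{prop}
\label{prop:bound}
Every monotone profile has speed at most $1$. If $\int_0^1\dd u/Q(u)<\infty$, every profile has speed at most $1$.
\end{prop}

In other words, for each $\lambda>1$ there are infinitely many agents with $m_n>m^*(\lambda n)$. The bound cannot hold for every agent, since a planner can make selected agents very accurate by having many of their predecessors follow their own signals.

\subsection{Overreaction and the optimal speed}

The next proposition is our main result. It shows that the benchmark is sharp, and that approaching it requires no dependence on an agent's position in the sequence.

\begin{prop}
\label{prop:main}
Under any overreaction rule with index $s\in(0,1)$,
\[
\lim_{n\to\infty}\frac{T(m_n)}{n}=s.
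\]
In particular, the $p$-value rule with parameter $s$ has speed $s$, and the supremum of the speed over monotone profiles is $1$. If $\int_0^1\dd u/Q(u)<\infty$, this is also the supremum over all profiles.
\end{prop}

The mechanism is as follows. Under index $s$, the probability $u$ of leaving a correct herd is proportional to $d^s$. Since $s<1$, it is much larger than $d$, so the first term in \eqref{decomposition} dominates. While agents conform, $\log d$ falls by about $Q(u)$ per period, and hence $\log u$ falls by about $sQ(u)$. This is \eqref{ode} run at speed $s$.

The difficulty lies in the histories with a recent dissent, on which $u$ is far above this path. Because $u$ is comparable to a fractional power of $d$, Lemma~\ref{lem:moment} applies to it directly, and we use it to show that these histories are negligible.

The proposition also identifies the cost of excessive overreaction. Lowering $s$ adds dissent that is not needed to end wrong herds, and the speed falls in proportion. Learning nevertheless succeeds for every $s\in(0,1)$. In fact, it is efficient whenever efficiency is feasible.

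\begin{cor}
\label{cor:efficient}
If $\int_0^1\dd u/Q(u)<\infty$, then $\sum_n m_n<\infty$ under every overreaction rule with index $s\in(0,1)$. Otherwise $\sum_n m_n=\infty$ under every profile.
\end{cor}

Efficient learning under a planner is the subject of \citet{rv17}. The point of the corollary is that a time-invariant bias can take the planner's place.

\subsection{A constant degree of overreaction}
\label{sec:constant}

We now ask when the diagnostic rule is enough. Signals have \emph{power tails of order} $\alpha>0$ if $G(x)\sim ke^{-\alpha x}$ as $x\to\infty$, for some $k>0$. The probability that a private belief lies within $z$ of certainty is then of order $z^\alpha$.

\begin{prop}
\label{prop:power}
With power tails of order $\alpha$, we have $\int_0^1\dd u/Q(u)<\infty$ and
\[
m^*(n)\sim\left(\frac{1+\alpha}{\alpha k}\right)^{1/\alpha}n^{-1-1/\alpha}.
\]
Under the diagnostic rule:
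\begin{enumerate}
\item if $0\le\theta\le\alpha$, then $m_n\asymp n^{-(1+\theta)/\alpha}$;
\item if $\theta>\alpha$, then $\displaystyle\frac{m_n}{m^*(n)}\to\left(\frac{1+\theta}{1+\alpha}\right)^{1+1/\alpha}$.
\end{enumerate}
In particular, $\sum_n m_n<\infty$ if and only if $\theta>\alpha-1$.
\end{prop}

Each increase in $\theta$ improves the exponent until $\theta$ reaches $\alpha$. At that point the probability of a mistake has fallen by a factor of order $n$ relative to the Bayesian case, and no profile has a better order. Beyond $\alpha$, further overreaction leaves the exponent unchanged and worsens the constant without bound. The optimal constant is approached as $\theta$ decreases to $\alpha$.

For thinner tails a constant bias is not enough. Signals are \emph{Gaussian} if $X_n\sim\mathcal N(\sigma^2/2,\sigma^2)$ under $\PP_1$, for some $\sigma>0$.

\begin{prop}
\label{prop:gauss}
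With Gaussian signals, we have $\int_0^1\dd u/Q(u)<\infty$ and
\[
m^*(n)\sim\frac1n\exp\left(-\sigma\sqrt{2\log n}-\frac{\sigma^2}2\right).
\]
Under the $p$-value rule, $m_n\sim m^*(n)/s$. Under the diagnostic rule, for every $\theta\ge0$ there is a constant $C_\theta>0$ such that $m_n\ge C_\theta\exp(-(1+\theta)\sigma\sqrt{2\log n})$ for all $n$.
\end{prop}

In this case $g_s(x)\sim x^2/(2s\sigma^2)$. The bias that approaches the optimum is therefore one whose degree grows in proportion to the strength of the signal.

\subsection{Bounded signals}
\label{sec:bounded}

With bounded signals, Bayesians settle on the wrong action with positive probability. The $p$-value rule prevents this, because $p$-values can be arbitrarily small even when likelihood ratios are bounded. We set $g_s(x)=\infty$ when $F(x)=0$.

\begin{prop}
\label{prop:bounded}
Suppose that $X_n$ is bounded, and keep the other assumptions. Under the $p$-value rule, $m_n=O(1/n)$. Under every profile, $\limsup_n n\,m_n>0$.
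\end{prop}

This is the order that \citet{prss} obtain for binary signals, with behavior that depends on the agent's position. We do not determine the optimal constant in the bounded case.

\subsection{Policy}

We return to unbounded signals. A planner facing Bayesian agents can reproduce overreaction by paying for dissent.

\begin{cor}
\label{cor:policy}
Fix an overreaction rule $c$. Suppose that agents are Bayesian and that agent $n$ receives $\tau_n=\tanh\big((y_n-c(y_n))/2\big)$ if she dissents. Then agents follow the rule $c$, and the expected payment to agent $n$ is at most $m_n/F(0)$.
\end{cor}

Propositions~\ref{prop:main}--\ref{prop:gauss} thus also describe what a subsidy can achieve. This should be read alongside the negative result of \citet{bhj} on transfers with a finite budget, and the comparison depends on how the budget is counted. Corollary~\ref{cor:policy} counts only payments that are made. The subsidy on offer has to stay large, and it is seldom collected.

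\section{Conclusion}
\label{sec:conclusion}

The optimal speed of sequential social learning is governed by the power curve of a single signal, and overreaction to private information comes arbitrarily close to it. For Gaussian and power-tailed signals, the learning externality multiplies the probability of a mistake by a factor of order at least $n$, and a suitable bias removes this factor.

Some questions remain. We have assumed two states and symmetric signals. We have not shown that a single rule has speed exactly one. Finally, when efficient learning is infeasible, our sharp bound covers only monotone profiles.

\appendix
\clearpage
\section*{Appendix}

\section{Preliminary facts}

The letters $C,C',C_1,\dots$ denote positive constants that do not depend on $n$ or $d$. They may change from one proof to another.

Since $Q$ is concave and nondecreasing with $Q(0)=0$, the ratio $u/Q(u)$ is nondecreasing and
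\begin{equation}
Q(u)\le Q(au)\le a\,Q(u)\qquad\text{for }a\ge1,\ au\le1.
\label{scale}
\end{equation}
In particular, $u'\sim u$ implies $Q(u')\sim Q(u)$. For $m\le1/2$, \eqref{scale} gives
\[
T(m)\ge\int_m^{2m}\frac{m\,\dd u}{u^2Q(m)}=\frac1{2Q(m)}.
\]
Also $|T(m)-T(m')|\le|\log(m/m')|/Q(\min\{m,m'\})$. Therefore
\begin{equation}
m'\sim m\to0\quad\Longrightarrow\quad T(m')\sim T(m).
\label{Tstable}
\end{equation}
The change of variables $u=m^*(t)$ gives
\begin{equation}
\int_0^\infty m^*(t)\,\dd t=\int_0^1\frac{\dd u}{Q(u)}.
\label{total}
\end{equation}

We also use the following fact. Suppose that positive numbers $Y_n$ satisfy $Y_{n+1}\le Y_n-CY_n^{1+a}$, with $a>0$. Since $(1-x)^{-a}\ge1+ax$ for $x\in[0,1)$, we get $Y_{n+1}^{-a}\ge Y_n^{-a}+aC$, and hence
\begin{equation}
Y_n=O(n^{-1/a}).
\label{recursion}
\end{equation}

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:law}}

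By symmetry, the evidence against the guess exceeds $c(y)$ with probability $F(c(y))=u$ if the guess is right, and with probability $G(c(y))=q$ if it is wrong. Both are nondecreasing in $d$, because $c$ is nondecreasing and $y$ decreases in $d$. Since $c(y)\ge0$ and signals are unbounded, $0<u\le F(0)$ and $u<q\le G(0)=1-F(0)$. The number $w$ lies strictly between $u$ and $q$.

Let $\tilde d$ be the probability, after $a_n$ is observed, that the guess held before $a_n$ is wrong. By Bayes' rule, $\tilde d=d(1-q)/(1-w)<d$ with probability $1-w$, and $\tilde d=dq/w$ with probability $w$. The law of motion follows from $d_{n+1}=\min\{\tilde d,1-\tilde d\}$. Moreover, $\EE[d_{n+1}\mid H_n]\le\EE[\tilde d\mid H_n]=d$.

Finally, a mistake occurs when the agent dissents from a right guess or conforms to a wrong one. This gives \eqref{decomposition}. \qed

\subsection{Proof of Lemma \ref{lem:moment}}

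We have $d_{n+1}\le\tilde d$. The contribution of dissent to $\EE[\tilde d^{\,r}\mid H_n]$ is
\[
w\,(dq/w)^r=d^rq\,(w/q)^{1-r},
\]
which proves part 2. By the weighted inequality of arithmetic and geometric means, the contribution of conformity is
\[
d^r(1-q)^r(1-w)^{1-r}\le d^r\big(1-rq-(1-r)w\big).
\]
Adding the two contributions proves part 1.

For part 3, write $w/q=d+(1-d)\,u/Q(u)$. Since $u\le F(0)$, we have $u/Q(u)\le F(0)/G(0)<1$. As $d\le1/2$, we can take $t_0=\frac12(1+F(0)/G(0))$. The last claim holds because $u/Q(u)\to0$ as $u\to0$. \qed

\subsection{Proof of Lemma \ref{lem:tradeoff}}

Let $p_j^v=\PP_v(a_j=1\mid H_j)$ and $m_j^v=\PP_v(a_j\ne v)$. Then $m_j=(m_j^0+m_j^1)/2$ and $\EE_0p_j^0=m_j^0$. By the definition of $Q$, we have $p_j^1\le Q(p_j^0)$. The same histories have positive probability in the two states, so $m_n>0$ for all $n$. Fix $\varepsilon\in(0,1/2)$.

Let $L_n$ be the log-likelihood ratio of $(a_1,\dots,a_n)$ in favor of state $0$. Writing $\log_+$ for the positive part of the logarithm, define
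\[
U_j=\mathbf 1\{a_j=0\}\log_+\frac{1-p_j^0}{1-p_j^1},\qquad
R=\sum_{j\ge1}\mathbf 1\{a_j=1\}\log_+\frac{p_j^0}{p_j^1}.
\]
Then $L_n\le R+\sum_{j\le n}U_j$. If the profile is monotone, $R=0$. If $\sum_jm_j<\infty$, the Borel--Cantelli lemma shows that $\PP_0$-almost surely only finitely many agents choose $1$. In both cases $R$ is $\PP_0$-almost surely finite.

\emph{Step 1: the expected increments.} Fix a history with $p_j^0<1$, and let $\phi(x)$ be the probability that agent $j$ chooses $0$ when her signal is $x$. By Jensen's inequality,
\[
1-p_j^1=\EE_0[\phi(X_j)e^{X_j}]\ge(1-p_j^0)\exp\left(\frac{\EE_0[\phi(X_j)X_j]}{1-p_j^0}\right).
\]
It follows that $\EE_0[U_j\mid H_j]\le\EE_0|X_j|$. This is also true when $p_j^0=1$, since then $U_j=0$.

Choose $\bar p>0$ such that $-\log(1-Q(p))\le(1+\varepsilon)Q(p)$ for $p\le\bar p$. If $p_j^0\le\bar p$, then $U_j\le(1+\varepsilon)Q(p_j^0)$. With $C_1=\EE_0|X_j|/\bar p$, we therefore have at every history
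\[
\EE_0[U_j\mid H_j]\le(1+\varepsilon)Q(p_j^0)+C_1p_j^0.
\]
By concavity of $Q$,
\begin{equation}
\EE_0U_j\le(1+\varepsilon)Q(m_j^0)+C_1m_j^0.
\label{increment}
\end{equation}

\emph{Step 2: change of measure.} Choose $\rho\ge0$ with $\PP_0(R>\rho)\le\varepsilon/2$, and let $B_n=\{a_n=0,\ R\le\rho\}$. Since $m_n\to0$, we have $\PP_0(B_n)\ge1-\varepsilon$ for large $n$. By Jensen's inequality and $U_j\ge0$,
\[
m_n^1=\EE_0\big[e^{-L_n}\mathbf 1\{a_n=0\}\big]
\ge\PP_0(B_n)\,e^{-\EE_0[L_n\mid B_n]}
\ge(1-\varepsilon)\exp\Big(-\rho-\frac1{1-\varepsilon}\sum_{j\le n}\EE_0U_j\Big).
\]
Combining this with \eqref{increment}, for large $n$,
\[
\log\frac1{m_n^1}\le C_2+\frac1{1-\varepsilon}\sum_{j\le n}\big[(1+\varepsilon)Q(m_j^0)+C_1m_j^0\big].
\]

\emph{Step 3: averaging over states.} By symmetry of the signals, the same inequality holds with the states exchanged, possibly with another constant $C_2$. Average the two inequalities. Using $m_n\ge\sqrt{m_n^0m_n^1}$ and the concavity of $Q$, we get
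\[
\log\frac1{m_n}\le C_3+\frac1{1-\varepsilon}\sum_{j\le n}\big[(1+\varepsilon)Q(m_j)+C_1m_j\big].
\]
Since $m_j\to0$ and $Q(u)/u\to\infty$, we have $C_1m_j\le\varepsilon Q(m_j)$ for large $j$. Choose $\varepsilon$ with $(1+2\varepsilon)/(1-\varepsilon)\le1+\eta$, and enlarge the constant to cover the finitely many remaining terms and values of $n$. \qed

\subsection{Proof of Proposition \ref{prop:bound}}

Suppose that $m_n\le m^*(\lambda n)$ for some $\lambda>1$ and all large $n$. Then $m_n\to0$. If $\int_0^1\dd u/Q(u)<\infty$, then also $\sum_nm_n<\infty$, by \eqref{total}. So Lemma~\ref{lem:tradeoff} applies in both cases of the proposition. By \eqref{ode} and monotonicity,
\[
\sum_{j\le n}Q(m_j)\le C'+\int_0^nQ(m^*(\lambda t))\,\dd t=C'+\frac1\lambda\log\frac1{m^*(\lambda n)}.
\]
Take $\eta<\lambda-1$. For large $n$ the lemma yields
\[
\log\frac1{m^*(\lambda n)}\le\log\frac1{m_n}\le C''+\frac{1+\eta}\lambda\log\frac1{m^*(\lambda n)}.
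\]
This is impossible, because $m^*(\lambda n)\to0$. \qed

\subsection{Proof of Proposition \ref{prop:main}}

The rule has index $s$ and $e^{-y}\sim d$ as $d\to0$, so $u(d)\sim\kappa d^s$ for some $\kappa>0$. Since $u$ is positive and monotone, $u(d)\asymp d^s$ on all of $(0,1/2]$. Let $f(d)=d(1-q)/(1-w)$ be the doubt after an agent conforms. By Proposition~\ref{prop:law} and part 3 of Lemma~\ref{lem:moment},
\begin{equation}
F(0)\,d\le d(1-q(d))\le f(d)<d,\qquad f(d)=d\big(1-(1+o(1))q(d)\big)\ \text{ as }d\to0.
\label{f}
\end{equation}

Fix $\lambda>0$ and define
\[
z_n=m^*(\lambda n),\qquad Q_n=Q(z_n),\qquad\delta_n=(z_n/\kappa)^{1/s}.
\]
All three sequences decrease to zero. By \eqref{ode}, $\lambda Q_{n+1}\le\log(z_n/z_{n+1})\le\lambda Q_n$. Hence $\sum_nQ_n=\infty$ and $z_{n+1}\sim z_n$. Using \eqref{scale}, we get $Q_{n+1}\sim Q_n$ and
\begin{equation}
q(\delta_n)\sim Q_n,\qquad
\frac{\delta_{n+1}}{\delta_n}=1-\Big(\frac\lambda s+o(1)\Big)Q_n,\qquad
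\frac{\delta_n^s}{\delta_{n+1}^s}=1+(\lambda+o(1))Q_n.
\label{delta}
\end{equation}

\emph{Step 1: the upper bound on mistakes.} Let $\lambda<s$ and
\[
A_n=\EE\big[d_n^s\,\mathbf 1\{d_n>\delta_n\}\big].
\]
We show that $A_n=o(\delta_n^s)$, by bounding the three possible contributions to $A_{n+1}$.

(a) Suppose that $d_n>\delta_n$. We claim that
\[
\inf_{d>\delta_n}q(d)\,\psi_s\big(w(d)/q(d)\big)\ge(s-o(1))Q_n.
\]
Given $\varepsilon\in(0,s)$, part 3 of Lemma~\ref{lem:moment} provides $\bar d>0$ such that $\psi_s(w/q)\ge s-\varepsilon$ for $d\le\bar d$. On $(\delta_n,\bar d]$ the expression is therefore at least $(s-\varepsilon)q(\delta_n)\sim(s-\varepsilon)Q_n$. On $(\bar d,1/2]$ it is at least the positive constant $q(\bar d)\psi_s(t_0)$, which exceeds $sQ_n$ for large $n$. This proves the claim. By part 1 of the lemma, these histories contribute at most $(1-(s-o(1))Q_n)A_n$.

(b) Suppose that $d_n\le\delta_n$ and agent $n$ conforms. If $d_n\le\delta_{n+1}$, then $f(d_n)<\delta_{n+1}$. Otherwise $q(d_n)\ge q(\delta_{n+1})\sim Q_n$, and \eqref{f} gives
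\[
f(d_n)\le\delta_n\big(1-(1-o(1))Q_n\big).
\]
Since $\lambda/s<1$, \eqref{delta} shows that this is at most $\delta_{n+1}$ for large $n$. So these histories contribute nothing.

(c) Suppose that $d_n\le\delta_n$ and agent $n$ dissents. By parts 2 and 3 of Lemma~\ref{lem:moment}, these histories contribute at most
\[
\delta_n^s\,q(\delta_n)\sup_{d\le\delta_n}\big(w(d)/q(d)\big)^{1-s}=\delta_n^s\,o(Q_n).
\]

Add the contributions and divide by $\delta_{n+1}^s$. By \eqref{delta}, the ratio $\xi_n=A_n/\delta_n^s$ satisfies
\[
\xi_{n+1}\le\big(1-(s-\lambda-o(1))Q_n\big)\xi_n+o(Q_n).
\]
Let $\gamma=(s-\lambda)/2$. For every $\varepsilon>0$ and all large $n$, this implies $\xi_{n+1}-\varepsilon\le(1-\gamma Q_n)(\xi_n-\varepsilon)$. Since $\sum_nQ_n=\infty$, we get $\limsup_n\xi_n\le\varepsilon$, and so $\xi_n\to0$.

Now $u(d)+d\le Cd^s$ for all $d$, and $\delta_n=o(\delta_n^s)$. By \eqref{decomposition},
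\[
m_n\le\EE[u(d_n)+d_n]\le u(\delta_n)+\delta_n+CA_n=(1+o(1))z_n.
\]
By \eqref{Tstable}, $\liminf_nT(m_n)/n\ge\lambda$. This holds for all $\lambda<s$. In particular, $m_n\to0$.

\emph{Step 2: the lower bound on mistakes.} Let $\lambda>s$. We claim that there is $j_0$ such that, for all $j\ge j_0$ and all $n$, $d_n\ge\delta_j$ implies $d_{n+1}\ge\delta_{j+1}$. Write $d=d_n$.

If the agent dissents, note that $dq/w\ge d$ and
\[
\frac{(1-d)u}{w}\ge\frac{u}{u+2d}\ge C_1,
\]
because $u(d)\asymp d^s\ge d$. So $d_{n+1}\ge\min\{d,C_1\}\ge\delta_j$ for large $j$.

If the agent conforms and $d\ge\delta_j/F(0)$, then $f(d)\ge\delta_j$ by \eqref{f}.

In the remaining case the agent conforms and $d=a\delta_j$ with $1\le a<1/F(0)$. Uniformly in $a$, we have $u(d)\sim a^sz_j\le az_j$. By \eqref{scale}, $q(d)\le a\varepsilon_j$ for a sequence $\varepsilon_j\sim Q_j$ that does not depend on $a$. For large $j$, the function $a(1-a\varepsilon_j)$ is increasing on $[1,1/F(0)]$. Hence
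\[
f(d)\ge a\delta_j(1-a\varepsilon_j)\ge\delta_j(1-\varepsilon_j)\ge\delta_{j+1},
\]
where the last inequality follows from \eqref{delta} and $\lambda/s>1$. This proves the claim.

Enlarge $j_0$ so that $\delta_{j_0}\le1/2=d_1$. By induction, $d_n\ge\delta_{j_0+n}$ on every history. By \eqref{decomposition}, $F(0)\,\EE d_n\le m_n\to0$, and
\[
m_n\ge u(\delta_{j_0+n})\,(1-\EE d_n)=(1-o(1))\,z_{j_0+n}.
\]
By \eqref{Tstable}, $\limsup_nT(m_n)/n\le\lambda$. This holds for all $\lambda>s$, so $T(m_n)/n\to s$.

The remaining statements follow from Proposition~\ref{prop:bound}, since the $p$-value rule has index $s$ and defines a monotone profile. \qed

\subsection{Proof of Corollary \ref{cor:efficient}}

Under a rule with index $s$, Proposition~\ref{prop:main} gives $m_n\le m^*(sn/2)$ for large $n$. The first claim then follows from \eqref{total}.

For the second, suppose that some profile has $\sum_nm_n<\infty$. Apply Lemma~\ref{lem:tradeoff} with $\eta=1$ and $C\ge0$, and let
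\[
v_n=\exp\Big(-C-2\sum_{j\le n}Q(m_j)\Big).
\]
Then $v_n\le m_n$ for $n\ge1$, so $v_n\to0$. Also $\log(v_{n-1}/v_n)=2Q(m_n)\le2$. Since both $Q(u)$ and $u/Q(u)$ are nondecreasing,
\[
\int_{v_n}^{v_{n-1}}\frac{\dd u}{Q(u)}
\le2Q(m_n)\frac{v_{n-1}}{Q(v_{n-1})}
\le2e^2\,Q(m_n)\frac{v_n}{Q(v_n)}
\le2e^2\,m_n.
\]
Summing over $n$ shows that $\int_0^1\dd u/Q(u)<\infty$. \qed

\subsection{A lower bound for the diagnostic rule}

\begin{lemma}
\label{lem:slow}
Suppose that $G(x)\le Ce^xF(x)$ for all $x\ge0$, and let $x_n\ge0$ satisfy $G(x_n)\le1/n$. Under the diagnostic rule there is $C'>0$ such that $m_n\ge C'e^{-(1+\theta)x_n}$ for all $n\ge2$.
\end{lemma}

\begin{proof}
Since $c(y)\le y$,
\[
\frac{dq}{(1-d)u}=e^{-y}\,\frac{G(c(y))}{F(c(y))}\le C.
\]
After a dissent, the doubt is therefore at least $\min\{d,1/(1+C)\}$. After conformity it is at least $d(1-q)$. Fix $n\ge2$ and let
\[
\delta=\min\left\{\frac1{1+C},\ \frac1{1+e^{(1+\theta)x_n}}\right\}.
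\]
If $d>\delta$, the next value of the doubt is at least $F(0)\delta$. If $d\le\delta$, then $c(y)\ge x_n$, so $q\le1/n$ and the next value is at least $(1-1/n)d$. Since $d_1\ge\delta$, on every history
\[
d_n\ge F(0)\,\delta\,(1-1/n)^n\ge F(0)\,\delta/4.
\]
The result follows from $m_n\ge F(0)\,\EE d_n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:power}}

Let $\beta=\alpha/(1+\alpha)$. Integrating by parts,
\[
F(x)=\EE_1\big[e^{-X_n}\mathbf 1\{X_n>x\}\big]=e^{-x}G(x)-\int_x^\infty e^{-t}G(t)\,\dd t\sim\beta k\,e^{-(1+\alpha)x}.
\]
Hence $Q(u)\sim k(\beta k)^{-\beta}u^\beta$ as $u\to0$, and $\int_0^1\dd u/Q(u)<\infty$. Substituting in \eqref{T} gives $T(m)\sim(\beta k)^{\beta-1}m^{-\beta}$. Inverting, $m^*(n)\sim(\beta k)^{-1/\alpha}n^{-1-1/\alpha}$.

\emph{Part 2.} If $\theta>\alpha$, the diagnostic rule has index $s=(1+\alpha)/(1+\theta)<1$. By Proposition~\ref{prop:main}, $T(m_n)\sim sn$. So $m_n/m^*(n)\to s^{-1/\beta}$, which is the stated limit.

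\emph{Part 1.} Let $\theta\le\alpha$ and $b=\alpha/(1+\theta)$. The hypothesis of Lemma~\ref{lem:slow} holds, and we can take $x_n=\alpha^{-1}\log n+C$. This gives $m_n\ge C'n^{-1/b}$.

For the upper bound, note that on $(0,1/2]$ we have $q(d)\asymp d^b$ and $u(d)\asymp d^{(1+\alpha)/(1+\theta)}\le d$. By \eqref{decomposition}, $m_n\le C\,\EE d_n$. Let $r=\max\{1/2,1-b\}$, so that $r<1\le r+b$, and let $Y_n=\EE d_n^r$. By parts 1 and 3 of Lemma~\ref{lem:moment} and Jensen's inequality,
\[
Y_n-Y_{n+1}\ge C_1\EE d_n^{r+b}\ge C_1Y_n^{1+b/r}.
\]
By \eqref{recursion}, $Y_n=O(n^{-r/b})$. Now sum the first inequality from $n$ to $2n-1$. Using Jensen's inequality again, and the fact that $\EE d_j$ is nonincreasing,
\[
Y_n\ge C_1\sum_{j=n}^{2n-1}\EE d_j^{r+b}\ge C_1\,n\,(\EE d_{2n})^{r+b}.
\]
Thus $(\EE d_{2n})^{r+b}=O(n^{-(r+b)/b})$. By monotonicity, $\EE d_n=O(n^{-1/b})$, which proves part 1.

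Finally, the exponent $(1+\min\{\theta,\alpha\})/\alpha$ exceeds one if and only if $\theta>\alpha-1$. \qed

\subsection{Proof of Proposition \ref{prop:gauss}}

Let $\bar\Phi$ be the upper tail of the standard normal distribution. Then $F(x)=\bar\Phi(x/\sigma+\sigma/2)$ and $G(x)=\bar\Phi(x/\sigma-\sigma/2)$, so
\[
Q(u)=\bar\Phi\big(\bar\Phi^{-1}(u)-\sigma\big),\qquad Q^{-1}(v)=\bar\Phi\big(\bar\Phi^{-1}(v)+\sigma\big).
\]
The estimate $\bar\Phi(t)\sim e^{-t^2/2}/(t\sqrt{2\pi})$ implies $\bar\Phi^{-1}(u)=\sqrt{2\log(1/u)}+o(1)$. It also implies $\bar\Phi(t\mp\sigma)/\bar\Phi(t)\sim e^{\pm\sigma t-\sigma^2/2}$. As $u,v\to0$, we obtain
\[
Q(u)\sim u\,e^{\sigma\sqrt{2\log(1/u)}-\sigma^2/2},\qquad
Q^{-1}(v)\sim v\,e^{-\sigma\sqrt{2\log(1/v)}-\sigma^2/2}.
\]
Therefore $\int_0^1\dd u/Q(u)<\infty$, and both functions are regularly varying at zero with exponent one.

Karamata's theorem \citep[Chapter 1]{bgt} states that if $h$ is locally integrable on $(0,1]$ and regularly varying at zero with exponent $-\rho<-1$, then $\int_m^1h\sim m\,h(m)/(\rho-1)$. With $h(u)=1/(uQ(u))$ and $\rho=2$, it gives $T(m)\sim1/Q(m)$. Hence $m^*(n)\sim Q^{-1}(1/n)$, which is the stated formula.

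Under the $p$-value rule, Proposition~\ref{prop:main} gives $Q(m_n)\sim1/(sn)$, and so $m_n\sim m^*(n)/s$.

For the diagnostic rule, $G(x)/F(x)\sim e^x$, so Lemma~\ref{lem:slow} applies. Since $\bar\Phi(t)\le e^{-t^2/2}$ for $t\ge0$, we can take $x_n=\sigma^2/2+\sigma\sqrt{2\log n}$. The case $n=1$ is covered by reducing the constant. \qed

\subsection{Proof of Proposition \ref{prop:bounded}}

Under the $p$-value rule, $u(d)=\max\{F(y),F(0)e^{-sy}\}\asymp d^s$, which is positive. In Proposition~\ref{prop:law}, part 1 of Lemma~\ref{lem:moment} and the bound $w/q\le t_0$, unboundedness was used only to ensure that $u>0$. These results therefore still hold. Since $q\ge u$, the sequence $Y_n=\EE d_n^s$ satisfies
\[
Y_n-Y_{n+1}\ge C\,\EE d_n^{2s}\ge CY_n^2.
\]
By \eqref{recursion}, $Y_n=O(1/n)$. By \eqref{decomposition}, $m_n\le C'Y_n$.

For the lower bound, let $|X_n|\le M$ and suppose that some profile has $nm_n\to0$. Use the notation of the proof of Lemma~\ref{lem:tradeoff}, and let $W_j=\max\{L_j-L_{j-1},0\}$. The likelihood ratio of any action, given the history, lies in $[e^{-M},e^M]$. Using $\log t\le t-1$,
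\[
\EE_0[W_j\mid H_j]\le Mp_j^0+\frac{1-p_j^0}{1-p_j^1}\max\{p_j^1-p_j^0,0\}\le(M+e^{2M})\,p_j^0,
\]
where the second term is absent if $p_j^0=1$. For large $n$ we have $\PP_0(a_n=0)\ge1/2$. As in Step 2 of that proof, Jensen's inequality gives
\[
2m_n\ge m_n^1\ge\frac12\exp\Big(-2\sum_{j\le n}\EE_0W_j\Big)\ge\frac12\exp\Big(-C\sum_{j\le n}m_j\Big)=n^{-o(1)}.
\]
This contradicts $nm_n\to0$. \qed

\subsection{Proof of Corollary \ref{cor:policy}}

A Bayesian with evidence $x$ against the guess assigns odds $e^{x-y_n}$ to the guess being wrong. Her expected gain from dissenting is $\tanh((x-y_n)/2)+\tau_n$, which is positive if and only if $x>c(y_n)$. So she follows the rule $c$. Since $0\le\tau_n<1$ and $1-q\ge F(0)$, her expected payment is at most
\[
\EE\,w(d_n)\le\EE[(1-d_n)u(d_n)]+\EE d_n\le\frac{m_n}{F(0)},
\]
by \eqref{decomposition}. \qed

\end{document}
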